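\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\END}{\hfill$\Diamond$}
\newcommand{\etal}{et al.}
\newcommand{\R}{{\mathbf R}}
\renewcommand{\AA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\Vmin}{{\mathcal V}_{\min}}
\newcommand{\Vmax}{{\mathcal V}_{\max}}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\row}{row}

\begin{document}

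\title{Homeostasis Patterns from a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the output of an input-output network is infinitesimally homeostatic, other nodes may be forced to be homeostatic too. Duncan, Antoneli, Best, Golubitsky, Jin, Nijhout, Reed and Stewart classified the resulting {\em homeostasis patterns} by means of their {\em homeostasis pattern network}. We give a short proof of the full classification. A dimension count shows that, generically, the set of homeostatic nodes can be entered through only one node. It follows that every pattern is found by deleting a single node and testing reachability. The four cases of the classification are instances of this rule.
\end{abstract}

\tableofcontents

\section{Introduction}

An organism shows homeostasis when some internal quantity, such as blood glucose, hardly changes while external conditions change a great deal. Golubitsky and Stewart~\cite{GS17} expressed this as a condition on a family of equilibria depending on an input $\II$: the output $x_o$ has {\em infinitesimal homeostasis} at $\II_0$ if $x_o'(\II_0)=0$. Wang \etal~\cite{WHAG21} showed that in a network with input node $\iota$ and output node $o$ this can happen in finitely many ways. Each corresponds to a diagonal block of a certain matrix becoming singular, and each block belongs to a {\em structural} or an {\em appendage} subnetwork.

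Duncan \etal~\cite{D24} determined which other nodes are homeostatic along with the output. Their main result consists of four theorems, restated below as Theorems~\ref{T:ss}--\ref{T:aa}. Their proof moves the output to each node in turn and decides which subnetworks survive the move. It takes nine lemmas and eleven propositions, with a long case analysis of intersecting paths. We know of no other proof; see \cite{AGJS} for a survey of the theory and \cite{LAW26} for an algorithm that finds the subnetworks.

In this paper the output never moves. We prove one rule, which covers structural and appendage homeostasis together.
\begin{quote}
Let the node $\kappa$ index a column of the singular block. Delete the first node, other than $\kappa$, that lies on all paths from $\iota$ to $o$ and on all paths from $\kappa$ to $o$. Generically, the nodes that are not homeostatic are exactly those that can still be reached from $\iota$ or from $\kappa$.
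\end{quote}
The reason is a count. If the set of homeostatic nodes can be entered at $g$ nodes, then the Jacobian lies in a set of codimension at least $g$. Homeostasis has codimension one, so generically $g=1$.

The ingredients have a history. The `tight sets' used below are the equality cases of Hall's condition~\cite{H35}, and their relation to block triangular form goes back to Dulmage and Mendelsohn~\cite{DM58}. Counting pairs (matrix, null vector) is a standard device of algebraic geometry. The use of reachability to predict the zeros of solutions of sparse linear problems is described by Gilbert~\cite{G94}. In reaction networks, the buffering structures of Okada and Mochizuki~\cite{OM16} play the part of tight sets. Generic zero responses in that setting are characterized by Brehm and Fiedler~\cite{BF18}, Hirono \etal~\cite{HGK23}, and Kuhrs \etal~\cite{KTV26}; the last paper identifies buffering structures with order ideals of a poset of blocks. Those works concern responses that vanish identically, whereas ours vanish on a hypersurface, and we do not use their results. The contribution here is the deletion rule and the derivation of the theorems of \cite{D24} from it.

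\subsection{Input-Output Networks and Infinitesimal Homeostasis}

An {\em input-output network} $\GG$ is a finite directed graph with two marked nodes $\iota\neq o$. Paths are directed, may repeat nodes, and may have length zero. A path is {\em simple} if it repeats no node. It {\em avoids} a node if it does not contain it, even as an endpoint. As in \cite{D24}, we assume that $\GG$ is a {\em core} network: every node lies on a path from $\iota$ to $o$.

An {\em admissible system} has one scalar equation $\dot x_r=f_r$ for each node $r$. The smooth function $f_r$ depends on $x_r$ and on the $x_u$ with $u\to r$, and the parameter $\II$ enters only $f_\iota$. Call the entry $f_{r,u}=\partial f_r/\partial x_u$ of the Jacobian $J$ {\em free} if $u=r$ or $u\to r$. All other entries vanish. The free entries are coordinates on a space $\JJ\cong\R^d$ of matrices, each of which is the Jacobian of a linear admissible system.

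A hyperbolic equilibrium at $\II_0$ continues to a family $x(\II)$, whose derivative $x'$ at $\II_0$ satisfies
\[
Jx'=-f_{\iota,\II}\,e_\iota ,
\]
where $e_\iota$ is a standard basis vector. We make the usual generic assumption $f_{\iota,\II}\neq0$. A node $u$ is {\em homeostatic} if $x_u'=0$; this condition depends only on $J$. The {\em homeostasis matrix} $H$ is $J$ without row $\iota$ and column $o$. By Cramer's rule, $o$ is homeostatic if and only if $\det H=0$. In that case
\begin{equation}\label{e:null}
y=(x_u')_{u\neq o}\quad\text{satisfies}\quad y\neq0,\quad Hy=0 .
\end{equation}

\subsection{Homeostasis Types and Patterns}

The polynomial $\det H$ in the free entries is nonzero. Indeed, the arrows of a simple path from $\iota$ to $o$, together with the entries $f_{u,u}$ of the remaining nodes, give one of its terms. So the following classical result applies.

\begin{theorem}[Frobenius--K\"onig; {\cite[Theorems 4.2.6 and 9.2.4]{BR91}}]\label{T:FK}
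The rows and columns of $H$ can be permuted to give a block upper triangular matrix with square diagonal blocks $B_1,\dots,B_m$, such that each $\det B_\eta$ is an irreducible polynomial in the free entries.
\end{theorem}

Let $K_\eta$ be the set of nodes indexing the columns of $B_\eta$. These {\em column sets} partition the nodes other than $o$.

\begin{definition}
Let $\Sigma_\eta$ be the set of hyperbolic $J\in\JJ$ with $\det B_\eta=0$. A property holds {\em generically} on $\Sigma_\eta$ if it holds on an open dense subset of $\Sigma_\eta$. The {\em homeostasis pattern} of type $B_\eta$ is the set of nodes that are generically homeostatic on $\Sigma_\eta$. \END
\end{definition}

The set $\Sigma_\eta$ is never empty, and it always contains stable matrices (Proposition~\ref{P:occur}).

\subsection{Example of the Deletion Rule}

The six-node example of \cite{D24} has the arrows
\[
\iota\to o,\qquad \iota\to\sigma\to o,\qquad \sigma\to\tau_1\to\iota,\qquad o\to\tau_3\to\tau_2\to\sigma,\qquad o\to\tau_2 .
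\]
Here $\det H$ has four irreducible factors. Table~\ref{Tab} applies the rule to each of them, and recovers the four patterns found in \cite{D24}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|l|l|}
\hline
Factor & $\kappa$ & Deleted & Reached & Pattern\\
\hline
$f_{\tau_1,\tau_1}$ & $\tau_1$ & $\iota$ & $\tau_1$ & $\iota,\sigma,\tau_2,\tau_3,o$\\
$f_{\sigma,\iota}f_{o,\sigma}-f_{\sigma,\sigma}f_{o,\iota}$ & $\iota$ or $\sigma$ & $o$ & $\iota,\sigma,\tau_1$ & $\tau_2,\tau_3,o$\\
$f_{\tau_2,\tau_2}$ & $\tau_2$ & $o$ & $\iota,\sigma,\tau_1,\tau_2$ & $\tau_3,o$\\
$f_{\tau_3,\tau_3}$ & $\tau_3$ & $o$ & $\iota,\sigma,\tau_1,\tau_2,\tau_3$ & $o$\\
\hline
\end{tabular}
\caption{The deletion rule in the six-node network.}\label{Tab}
\end{table}

\subsection{Structure of the Paper}

Section~\ref{S:aspects} gives the definitions and states the four theorems. Section~\ref{S:overview} states the deletion rule, and Section~\ref{S:rule} proves it. Sections~\ref{S:struct} and~\ref{S:app} deduce the four theorems, and Section~\ref{S:prop} shows that a pattern determines its type. Section~\ref{S:types} proves two background facts that are taken as given in \cite{D24}. Section~\ref{S:disc} is a brief discussion.

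\section{Aspects of Input-Output Networks}\label{S:aspects}

The notions in this section come from \cite{WHAG21,D24}. We identify a subnetwork with its set of nodes. A {\em transitive component} is a strongly connected component.

\subsection{Homeostasis Subnetworks}

An {\em $\iota o$-simple path} is a simple path from $\iota$ to $o$. A node is {\em simple} if it lies on some such path, {\em super-simple} if it lies on all of them, and {\em appendage} if it lies on none. A super-simple node lies on every path from $\iota$ to $o$, since every path can be shortened to a simple one.

Let $\sigma$ be simple and $\rho$ super-simple, and let $\prec$ denote their strict order along an $\iota o$-simple path through $\sigma$. Then
\begin{equation}\label{e:order}
\begin{aligned}
\sigma\prec\rho&\iff\text{some path from $\iota$ to $\sigma$ avoids $\rho$},\\
\rho\prec\sigma&\iff\text{some path from $\sigma$ to $o$ avoids $\rho$}.
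\end{aligned}
\end{equation}
Subpaths give the forward implications. The converses follow because the two conditions on the right exclude each other, and both fail if $\sigma=\rho$. In particular, the order does not depend on the path chosen. List the super-simple nodes as
\[
\iota=\rho_0\prec\rho_1\prec\dots\prec\rho_{q+1}=o .
\]

\begin{definition}
For an $\iota o$-simple path $S$, let $C_S$ be the subnetwork on the nodes outside $S$.
\begin{enumerate}[(a)]
\item An appendage node is {\em super-appendage} if, for every $S$, its transitive component in $C_S$ contains no simple node. The {\em appendage subnetworks} $\AA$ are the transitive components of the subnetwork on the super-appendage nodes.
\item For $1\le j\le q+1$, let $\LL_j''$ be the set of simple nodes $\sigma$ with $\rho_{j-1}\prec\sigma\prec\rho_j$. Let $T_j$ be the set of appendage nodes whose transitive component in some $C_S$ meets $\LL_j''$. The $j$th {\em structural subnetwork} is $\LL_j=\{\rho_{j-1}\}\cup\LL_j''\cup T_j\cup\{\rho_j\}$.
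\item A {\em homeostasis subnetwork} $\KK$ is a subnetwork of either kind. We write $\AA^\circ=\AA$ and $\LL_j^\circ=\LL_j\setminus\{\rho_j\}$. \END
\end{enumerate}
\end{definition}

The next theorem attaches a block to each homeostasis subnetwork, and is needed to state the results of \cite{D24}. It says nothing about patterns. We reprove it in Section~\ref{S:types}.

\begin{theorem}[Wang \etal~\cite{WHAG21}]\label{T:W}
The blocks $B_\eta$ correspond bijectively to the homeostasis subnetworks. The block of $\KK$ has column set $\KK^\circ$. Its row set is $\AA$ if $\KK=\AA$, and $\LL_j\setminus\{\rho_{j-1}\}$ if $\KK=\LL_j$.
\end{theorem}

\subsection{Homeostasis Pattern Network}

\begin{definition}
The {\em homeostasis pattern network} $\PP$ consists of the following.
\begin{enumerate}[(a)]
\item The chain $\PP_\sS$, given by
\[
\rho_0\to\til\LL_1\to\rho_1\to\dots\to\til\LL_{q+1}\to\rho_{q+1}.
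\]
The {\em backbone node} $\til\LL_j$ represents the possibly empty set $\LL_j''\cup T_j$, and $\rho_j$ represents itself. We write $\prec$ and $\preceq$ for the order along this chain.
\item The network $\PP_\AA$, with one node $\til\AA$ for each appendage subnetwork. For $\AA\neq\AA'$ it has an arrow $\til\AA\to\til\AA'$ when $\GG$ has an arrow from $\AA$ to $\AA'$.
\item Two arrows $\Vmin(\AA)\to\til\AA\to\Vmax(\AA)$ for each $\AA$. Here $\Vmin(\AA)$ is the first node of $\PP_\sS$ representing a simple node from which an appendage path leads to $\AA$, and $\Vmax(\AA)$ is the last node of $\PP_\sS$ representing a simple node to which an appendage path leads from $\AA$. An {\em appendage path} has only appendage nodes, apart from its simple endpoint. \END
\end{enumerate}
\end{definition}

Cut a path from $\iota$ to $\AA$ at its last simple node, and a path from $\AA$ to $o$ at its first simple node. Then \eqref{e:order} gives, for every super-simple node $\rho$,
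\begin{equation}\label{e:V}
\begin{aligned}
\Vmin(\AA)\prec\rho&\iff\text{some path from $\iota$ to $\AA$ avoids $\rho$},\\
\rho\prec\Vmax(\AA)&\iff\text{some path from $\AA$ to $o$ avoids $\rho$}.
\end{aligned}
\end{equation}

\subsection{Homeostasis Induction}

\begin{definition}
A homeostasis subnetwork $\KK$ {\em induces} a node $u$, written $\KK\Rightarrow u$, if $u$ is in the homeostasis pattern of the block of $\KK$. It induces a subnetwork if it induces every node of that subnetwork. In statements about induction, the nodes $\til\LL_j$ and $\til\AA$ of $\PP$ stand for $\LL_j$ and $\AA$. \END
\end{definition}

\subsection{Characterization of Homeostasis Patterns}

The following four theorems are the main result of Duncan \etal~\cite[Section~2.4]{D24}.

\begin{theorem}[Structural to structural]\label{T:ss}
The nodes of $\PP_\sS$ induced by $\til\LL_j$ are exactly those that come strictly after $\til\LL_j$.
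\end{theorem}

\begin{theorem}[Structural to appendage]\label{T:sa}
$\til\LL_j\Rightarrow\til\AA$ if and only if $\til\LL_j\prec\Vmin(\AA)$.
\end{theorem}

\begin{theorem}[Appendage to structural]\label{T:as}
$\til\AA\Rightarrow\rho_i$ if and only if $\Vmax(\AA)\preceq\rho_i$. Also, $\til\AA\Rightarrow\til\LL_i$ if and only if $\Vmax(\AA)\prec\til\LL_i$.
\end{theorem}

\begin{theorem}[Appendage to appendage]\label{T:aa}
$\til\AA\Rightarrow\til\AA'$ if and only if $\AA\neq\AA'$, there is a path from $\til\AA$ to $\til\AA'$ in $\PP$, and each such path contains a super-simple node $\rho$ with $\Vmax(\AA)\preceq\rho\preceq\Vmin(\AA')$.
\end{theorem}

\section{Overview of the Proofs}\label{S:overview}

We first state the deletion rule precisely.

\begin{definition}
For a node $\kappa\neq o$, let $\rho(\kappa)$ be the first super-simple node, other than $\kappa$, that lies on every path from $\kappa$ to $o$. It exists because $o$ is such a node. Let $R(\kappa)$ be the set of nodes that can be reached from $\iota$ or from $\kappa$ by a path avoiding $\rho(\kappa)$. \END
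\end{definition}

\begin{theorem}[Deletion rule]\label{T:rule}
Let $\kappa\in K_\eta$. Generically on $\Sigma_\eta$,
\[
\{u: x_u'\neq0\}=R(\kappa).
\]
\end{theorem}

The proof has three steps. First, $R(\kappa)$ is the smallest tight set containing $\kappa$ (Lemma~\ref{L:smallest}). Second, tight sets split $H$ into triangular form (Lemma~\ref{L:split}). Third, the support of a null vector of $H$ is tight outside a set of codimension two (Lemma~\ref{L:count}). The four theorems then follow on writing $R(\kappa)$ in the notation of $\PP$.

Besides Theorem~\ref{T:FK}, the only result we rely on without proof is the following basic fact. Finite unions, closures and projections of semialgebraic sets of dimension at most $k$ are semialgebraic of dimension at most $k$ \cite[Sections 2.2 and 2.8]{BCR98}.

\section{Combinatorial Characterization of the Homeostatic Nodes}\label{S:rule}

\subsection{Tight Sets}\label{SS:tight}

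\begin{definition}
Let $Y$ be a set of nodes with $o\notin Y$. A {\em gate} of $Y$ is a node outside $Y$ that is either $\iota$ or the head of an arrow with tail in $Y$. We write $\partial Y$ for the set of gates, and call $Y$ {\em tight} if $|\partial Y|=1$. \END
\end{definition}

On a path that starts at $\iota$ or in $Y$, the first node outside $Y$ is a gate. Hence $|\partial Y|\ge1$, and the gate of a tight set is super-simple.

Let $\row(Y)$ be the set of rows of $H$ with a free entry in some column from $Y$. Then $\row(Y)=(Y\cup\partial Y)\setminus\{\iota\}$. Since $\iota\in Y\cup\partial Y$,
\begin{equation}\label{e:count}
|\row(Y)|=|Y|+|\partial Y|-1 .
\end{equation}

\begin{lemma}\label{L:smallest}
$R(\kappa)$ is the smallest tight set containing $\kappa$. Its gate is $\rho(\kappa)$, and it contains no super-simple node $\rho\succeq\rho(\kappa)$.
\end{lemma}

\begin{proof}
By definition, $R(\kappa)$ contains $\kappa$, contains neither $\rho(\kappa)$ nor $o$, and has no gate other than $\rho(\kappa)$. It contains no super-simple $\rho\succ\rho(\kappa)$, since by \eqref{e:order} it would then contain $o$.

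Let $Y$ be a tight set containing $\kappa$, with gate $\rho$. Then $\rho\neq\kappa$ is super-simple and lies on every path from $\kappa$ to $o$. So $\rho\succeq\rho(\kappa)$, and $\rho\notin R(\kappa)$. The paths that define $R(\kappa)$ therefore avoid $\rho$, and so they lie in $Y$.
\end{proof}

If $Y$ is tight, then $|\row(Y)|=|Y|$. Listing the rows $\row(Y)$ and the columns $Y$ first puts $H$ in the form
\begin{equation}\label{e:split}
\begin{bmatrix}H_1&*\\0&H_2\end{bmatrix}\qquad\text{with $H_1$ and $H_2$ square.}
\end{equation}

\begin{lemma}\label{L:split}\leavevmode
\begin{enumerate}[(a)]
\item A tight set $Y$ is a union of column sets. Up to nonzero constants, $\det H_1$ is the product of the $\det B_\eta$ with $K_\eta\subseteq Y$, and $\det H_2$ is the product of the others.
\item If $\kappa\in K_\eta$, then $R(\kappa)\subseteq K_1\cup\dots\cup K_\eta$.
\item $R(\kappa)=R(\kappa')$ if and only if $\kappa$ and $\kappa'$ lie in the same column set.
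\end{enumerate}
\end{lemma}

\begin{proof}
(a) By unique factorization, the irreducible factors $\det B_\eta$ of $\det H$ are shared out between $\det H_1$ and $\det H_2$. Each of these determinants involves a variable from each of its own columns and from no other column. So $K_\eta$ lies inside $Y$ in the first case and outside $Y$ in the second.

(b) For $Y=K_1\cup\dots\cup K_\eta$, the triangular form gives $|\row(Y)|\le|Y|$. So $Y$ is tight by \eqref{e:count}, and Lemma~\ref{L:smallest} applies.

(c) Nodes in the same column set lie in the same tight sets, by (a). If $\kappa'$ lies in a later column set than $\kappa$, then $\kappa'\notin R(\kappa)$, by (b).
\end{proof}

\subsection{The Dimension Count}

\begin{lemma}\label{L:count}
Let $Y\neq\emptyset$, and let $E_Y$ be the set of $J\in\JJ$ for which $H$ has a null vector with support exactly $Y$. Then $E_Y$ is semialgebraic of dimension at most $d-|\partial Y|$.
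\end{lemma}

\begin{proof}
Fix $u\in Y$, and consider the pairs $(y,J)$ such that $y$ has support $Y$, $y_u=1$, and $Hy=0$. Rows outside $\row(Y)$ impose no condition. The equation from a row in $\row(Y)$ can be solved for a free entry in a column from $Y$, and that entry occurs in no other equation. So the pairs form the graph of a rational map in the remaining
\[
(|Y|-1)+(d-|\row(Y)|)=d-|\partial Y|
\]
variables. The set $E_Y$ is a projection of this graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rule}]
Take the sets $E_Y$ with $Y$ not tight, and the sets on which two different blocks are singular, and let $E$ be the closure of their union. Different blocks involve disjoint sets of variables. Together with Lemma~\ref{L:count}, this gives $\dim E\le d-2$.

Let $J\in\Sigma_\eta\setminus E$, so that $B_\eta$ is the only singular block, and let $y$ be the null vector \eqref{e:null}. Apply \eqref{e:split} and Lemma~\ref{L:split}(a) to a tight set $Y$. If $\kappa\in Y$, then $H_2$ is invertible, so $y$ vanishes outside $Y$. Conversely, if $y$ vanishes outside $Y$, then $H_1$ is singular, so $\kappa\in Y$. Thus a tight set contains the support of $y$ if and only if it contains $\kappa$. The support is itself tight, because $J\notin E$. It is therefore the smallest tight set containing $\kappa$, which is $R(\kappa)$.

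It remains to check that the open subset $\Sigma_\eta\setminus E$ of $\Sigma_\eta$ is dense. Take any ball of hyperbolic matrices centered at a point of $\Sigma_\eta$. The nonzero polynomial $\det B_\eta$ is affine in each variable, hence harmonic, so it takes both signs in the ball. It then changes sign on an open family of parallel segments. Its zero set in the ball thus has dimension $d-1$, and is not contained in $E$.
\end{proof}

For a homeostasis subnetwork $\KK$, write $R(\KK)$ for the common value of $R(\kappa)$ with $\kappa\in\KK^\circ$. Since $\Sigma_\eta\neq\emptyset$, Theorem~\ref{T:rule} says that
\begin{equation}\label{e:induce}
\KK\Rightarrow u\quad\text{if and only if}\quad u\notin R(\KK).
\end{equation}

\section{Structural Homeostasis Patterns}\label{S:struct}

For $0\le j\le q+1$, let $U_j$ be the set of nodes that can be reached from $\iota$ by a path avoiding $\rho_j$.

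\begin{proposition}\label{P:struct}
For $j\ge1$ we have $R(\LL_j)=U_j$. For all $j$,
\begin{equation}\label{e:U}
U_j=\LL_1^\circ\cup\dots\cup\LL_j^\circ\ \cup\bigcup_{\Vmin(\AA)\prec\rho_j}\AA .
\end{equation}
\end{proposition}

\begin{proof}
For $j=0$ both sides of \eqref{e:U} are empty. For $j\ge1$, \eqref{e:order} gives $\rho(\rho_{j-1})=\rho_j$ and $\rho_{j-1}\in U_j$. So $R(\LL_j)=R(\rho_{j-1})=U_j$, and $U_j$ is a union of column sets. By \eqref{e:order} it contains the node $\rho_{i-1}$ of $\LL_i^\circ$ exactly when $i\le j$. By \eqref{e:V} it meets $\AA$ exactly when $\Vmin(\AA)\prec\rho_j$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:ss} and~\ref{T:sa}]
By \eqref{e:induce} and \eqref{e:U}, $\LL_j$ induces $\rho_i$ exactly when $i\ge j$, and $\LL_i=\LL_i^\circ\cup\{\rho_i\}$ exactly when $i>j$. It induces $\AA$ exactly when $\rho_j\preceq\Vmin(\AA)$. These are the stated conditions, because $\rho_j$ is the successor of $\til\LL_j$ in $\PP_\sS$.
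\end{proof}

\section{Appendage Homeostasis Patterns}\label{S:app}

Fix an appendage subnetwork $\AA$, and let $\rho_j$ be the first super-simple node with $\Vmax(\AA)\preceq\rho_j$.

\begin{proposition}\label{P:app}
The gate of $R(\AA)$ is $\rho_j$. The set $R(\AA)$ is the union of $U_j$ and the appendage subnetworks that can be reached from $\til\AA$ within $\PP_\AA$, including $\AA$ itself.
\end{proposition}

\begin{proof}
By \eqref{e:V}, $\rho(\tau)=\rho_j$ for $\tau\in\AA$. So $R(\AA)$ has gate $\rho_j$ and contains the stated union.

By Lemma~\ref{L:smallest}, $R(\AA)$ contains no $\rho_i$ with $i\ge j$. Being a union of column sets, it misses $\LL_i^\circ$ for $i>j$. Hence, by \eqref{e:U}, each node of $R(\AA)$ is super-appendage or lies in $U_j$. Now take a path from $\AA$ that avoids $\rho_j$. If it meets $U_j$, then it ends in $U_j$. Otherwise it consists of super-appendage nodes and gives a path in $\PP_\AA$.
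\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:as}]
By Proposition~\ref{P:app} and \eqref{e:U}, $\AA$ induces $\rho_i$ exactly when $i\ge j$, and $\LL_i$ exactly when $i>j$. By the choice of $j$, these conditions read $\Vmax(\AA)\preceq\rho_i$ and $\Vmax(\AA)\prec\til\LL_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:aa}]
By Proposition~\ref{P:app} and \eqref{e:U}, $\AA\Rightarrow\AA'$ if and only if
\begin{equation}\label{e:aa}
\rho_j\preceq\Vmin(\AA')\quad\text{and}\quad\text{$\PP_\AA$ has no path from $\til\AA$ to $\til\AA'$.}
\end{equation}
The condition in the theorem implies \eqref{e:aa}: it provides a super-simple $\rho$ with $\rho_j\preceq\rho\preceq\Vmin(\AA')$, and it rules out a path within $\PP_\AA$.

Conversely, assume \eqref{e:aa}. Then $\AA\neq\AA'$, and $\PP$ has a path from $\til\AA$ to $\til\AA'$ that runs along $\PP_\sS$ from $\Vmax(\AA)$ to $\Vmin(\AA')$. It suffices to show that every path from $\til\AA$ to $\til\AA'$ contains $\rho_j$. Let $W$ consist of the nodes of $\PP_\sS$ strictly before $\rho_j$ and the nodes $\til\BB$ of $\PP_\AA$ with $\BB\subseteq R(\AA)$. Then $\til\AA\in W$ and $\til\AA'\notin W$. Moreover, every arrow with tail in $W$ has its head in $W\cup\{\rho_j\}$. This is clear for arrows of $\PP_\sS$, and it follows from \eqref{e:U} for arrows $\Vmin(\BB)\to\til\BB$. For arrows of $\PP_\AA$ it holds because $\rho_j$ is the only gate of $R(\AA)$. For the same reason, all paths from $\BB\subseteq R(\AA)$ to $o$ contain $\rho_j$, so $\Vmax(\BB)\preceq\rho_j$ by \eqref{e:V}; this covers the remaining arrows.
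\end{proof}

\section{Properties of the Induction Relation}\label{S:prop}

The general properties of induction in \cite[Section~7]{D24} now follow from the triangular form.

\begin{theorem}\label{T:prop}
Let $\KK_1$ and $\KK_2$ be distinct homeostasis subnetworks.
\begin{enumerate}[(a)]
\item If $\KK_1$ induces one node of $\KK_2^\circ$, then $\KK_1\Rightarrow\KK_2$.
\item Neither subnetwork induces itself, and at least one induces the other.
\item $\KK_1$ and $\KK_2$ induce different sets of subnetworks, and so have different patterns.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The set $R(\KK_1)$ is a union of column sets, so it misses all of $\KK_2^\circ$. By Propositions~\ref{P:struct} and~\ref{P:app}, if it misses $\rho_{i-1}$ then it misses $\rho_i$. So it misses $\KK_2$.

(b) The first claim holds because $\KK^\circ\subseteq R(\KK)$. By Lemma~\ref{L:split}(b) and part (a), the subnetwork whose block comes first induces the other.

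(c) If, say, $\KK_1\Rightarrow\KK_2$, then $\KK_2$ is induced by $\KK_1$ but not by $\KK_2$.
\end{proof}

\begin{remark}
Theorem~7.1 in the arXiv version of \cite{D24} states (a) for every node of $\KK_2$ other than $o$. The last node of a structural subnetwork has to be excluded, as it is here. In the network with arrows $\iota\to\rho\to o$ and $\rho\to\tau\to\rho$ we have $R(\tau)=\{\iota,\tau\}$. So $\{\tau\}$ induces $\rho$ but does not induce $\LL_1=\{\iota,\rho\}$. The four main theorems are not affected. \END
\end{remark}

\section{Classification and Occurrence of Homeostasis Types}\label{S:types}

For completeness we prove the two background facts used above. The proofs do not depend on Theorem~\ref{T:rule} or on Sections~\ref{S:struct}--\ref{S:prop}. We write $J[Y]$ for the principal submatrix of $J$ on $Y$.

\begin{proof}[Proof of Theorem~\ref{T:W}]
By their definitions, the sets $\KK^\circ$ cover the nodes other than $o$. By Lemma~\ref{L:split}(c), the column sets are the level sets of $R$. The gate of a tight set is super-simple, so it lies in no $C_S$. Hence the nodes of a transitive component of $C_S$ lie in the same tight sets, and $R$ is constant on that component. In particular $R$ is constant on each $\AA$. By \eqref{e:order}, $R=U_j$ on $\{\rho_{j-1}\}\cup\LL_j''$, with $U_j$ as defined in Section~\ref{S:struct}. So $R=U_j$ on all of $\LL_j^\circ$. The $U_j$ are distinct, again by \eqref{e:order}. To identify the column sets, it remains to show that each $\AA$ is a union of column sets.

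For $\tau\in\AA$, the transitive component of $\tau$ in any $C_S$ equals its transitive component among the appendage nodes. It is thus independent of $S$, consists of super-appendage nodes, and equals $\AA$. So $\det J[\AA]$ divides every $\det J[C_S]$. A term of $\det H$ is a bijection from columns to rows, and splits into an $\iota o$-simple path $S$ and a permutation of $C_S$. This gives the determinant formula of \cite{WHAG21},
\[
\det H=\sum_S\pm\Big(\prod_{u\to r\text{ on }S}f_{r,u}\Big)\det J[C_S].
\]
Hence $\det J[\AA]$ divides $\det H$. As in Lemma~\ref{L:split}(a), $\AA$ is a union of column sets.

Finally, a nonzero term of $\det H$ uses only entries of the diagonal blocks. The term given by one path $S$ and the entries $f_{u,u}$ with $u\in C_S$ therefore shows that the row sets are as stated.
\end{proof}

\begin{proposition}\label{P:occur}
Every $\Sigma_\eta$ contains a matrix whose eigenvalues all have negative real part.
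\end{proposition}

\begin{proof}
For the block of $\LL_j$ take $J=-I$. Column $\rho_{j-1}$ of the block is then zero.

An appendage subnetwork $\AA$ is not a transitive component of $\GG$. Otherwise shortest paths from $\iota$ to $\AA$ and from $\AA$ to $o$ would be disjoint outside $\AA$, and could be joined inside $\AA$ to form an $\iota o$-simple path. So some simple cycle, of length $\ell\ge2$, passes through a node $\tau\in\AA$ and leaves $\AA$. Set $f_{\tau,\tau}=0$ and all other diagonal entries to $-1$. Give one arrow of the cycle the entry $-\varepsilon$, its other arrows the entry $1$, and all remaining arrows the entry $0$. Then $\det J[\AA]$ is the product of the diagonal entries of $J[\AA]$, which is zero. The eigenvalues of $J$ other than $-1$ are the roots of $\lambda(\lambda+1)^{\ell-1}+\varepsilon$. For small $\varepsilon>0$, one root is $-\varepsilon+O(\varepsilon^2)$ and the others are near $-1$.
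\end{proof}

\section{Discussion}\label{S:disc}

The hardest part of the argument in \cite{D24} decides whether an appendage subnetwork survives when the output moves. Here Lemma~\ref{L:count} takes its place, and the proof of the deletion rule makes no distinction between structural and appendage blocks. That distinction enters only when the answer is written in terms of $\PP$.

The rule is also easy to apply. The node $\rho(\kappa)$ and the set $R(\kappa)$ are found by reachability tests in $\GG$ with one node removed. By Lemma~\ref{L:split}(c), the sets $R(\kappa)$ determine the column sets as well as the patterns. Both can therefore be computed in polynomial time, without listing the $\iota o$-simple paths.

Stable matrices form a nonempty open subset of each $\Sigma_\eta$, so the patterns are the same if only stable equilibria are allowed. As in \cite{D24}, genericity refers to the class of all admissible systems. A particular model may tie the entries of $J$ together and so have extra homeostatic nodes. It cannot have fewer: the proof of Theorem~\ref{T:rule} shows that every node outside $R(\kappa)$ is homeostatic whenever the block of $\kappa$ is the only singular one.

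\end{document}
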